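\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sN}{{\mathcal N}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ker}{Ker}

\title[Varieties with many lines]{Characterizing varieties with many lines through a general point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Landsberg, if the number $\mu$ of lines through a general point of an $n$-dimensional projective variety is finite, then $\mu \leq n!$. We show that equality forces the variety to be a hypersurface of degree $n$. For $n \geq 3$ and codimension at least two, we prove $\mu \leq 2(n-1)!$, with equality only for complete intersections of type $(2,n-1)$. When the scheme of lines through a general point is reduced, we prove the sharp inequality $\mu \leq \frac{d}{d-n+1}(n-1)!$, where $d$ is the degree. Without reducedness, the same inequality holds up to a factor tending to $1$ as $n \to \infty$. The proofs rest on the singularities that the lines impose on the fundamental forms of the Veronese re-embeddings of the variety.
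\end{abstract}

\maketitle

\noindent {\sc Keywords.} Lines on projective varieties, fundamental forms, osculating lines.

\noindent {\sc MSC2020 Classification.} 14N05, 14M10, 53A20

\section{Introduction}\label{s.intro}

Let $X \subset \BP^N$ be an irreducible complex projective variety of dimension $n \geq 2$, possibly singular, which is not contained in a hyperplane. For a general point $x \in X$, the lines on $X$ through $x$ form a subscheme $\Gamma_x \subset \BP T_xX$. When $\Gamma_x$ is finite, we write $\mu(X)$ for the number of its points, counted without multiplicities. The basic examples are the following.
\begin{itemize}
\item[(1)] A smooth hypersurface of degree $n$ in $\BP^{n+1}$ has $\mu = n!$.
\item[(2)] For $n \geq 3$, a smooth complete intersection of type $(2,n-1)$ in $\BP^{n+2}$ has $\mu = 2(n-1)!$.
\item[(3)] The Segre product of a curve of degree at least two and a smooth hypersurface of degree $n-1$ in $\BP^n$ has $\mu = (n-1)!$. Here the degree and the codimension can be arbitrarily large.
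\end{itemize}

It is a classical problem to determine the varieties for which $\mu$ is large. For surfaces, $\mu \leq 2$, with equality only for the smooth quadric. For threefolds, the problem goes back to Severi. Mezzetti and Portelli \cite{MP} classified the threefolds with $\mu>1$ whose family of lines is generically reduced. They have $\mu \leq 6$; the value $6$ occurs only for cubic hypersurfaces, and the next value $4$ corresponds to intersections of two quadrics. In arbitrary dimension, Landsberg \cite{La} proved that $\mu \leq n!$. As far as we know, the extremal case of his bound has not been determined for $n \geq 4$. Our first result determines it.

\begin{theorem}\label{t.max}
If $\Gamma_x$ is finite and $\mu(X) = n!$, then $X$ is a hypersurface of degree $n$.
\end{theorem}

For varieties which are not hypersurfaces, the bound drops by the factor $2/n$, and the extremal case can again be described.

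\begin{theorem}\label{t.codim}
Assume that $\Gamma_x$ is finite, $n \geq 3$ and $N \geq n+2$. Then $\mu(X) \leq 2(n-1)!$. If equality holds, then $N=n+2$ and $X$ is a complete intersection of type $(2,n-1)$.
\end{theorem}

Our third result refines Landsberg's bound in terms of the degree. Note that finiteness of $\Gamma_x$ implies $\deg X \geq n$ (see Lemma \ref{l.proj}).

\begin{theorem}\label{t.degree}
Assume that $\Gamma_x$ is finite and let $d = \deg X$.
\begin{itemize}
\item[(i)] If $\Gamma_x$ is reduced, which is always the case when $X$ is nonsingular, then
$$\mu(X) \ \leq \ \frac{d}{d-n+1}\,(n-1)!.$$
For each positive divisor $e$ of $n-1$, equality is attained with $d = n-1+e$.
\item[(ii)] There is an absolute constant $C$ such that, whether $\Gamma_x$ is reduced or not,
$$\mu(X) \ \leq \ \Big(1 + C\,\frac{(\log n)^2}{n}\Big)\frac{d}{d-n+1}\,(n-1)!.$$
\end{itemize}
\end{theorem}

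Combined with Theorem \ref{t.codim}, this says that about half of the $n!$ lines already suffice to recognize a hypersurface of degree $n$. More precisely, any other variety satisfies $\mu \leq (\frac12+o(1))\,n!$. If $\Gamma_x$ is reduced, it satisfies $\mu \leq \frac{n+1}{2}(n-1)!$, which is sharp for every odd $n$. Moreover, (i) bounds the degree as soon as $\mu > (n-1)!$, and example (3) shows that this threshold cannot be lowered. We do not know whether the extra factor in (ii) can be removed.

By taking linear sections, we obtain the corresponding statements for families of lines of any dimension.

\begin{corollary}\label{c.family}
Suppose that $\dim \Gamma_x = n-k$ with $2 \leq k \leq n$. Let $\mu$ be the sum of the degrees of the $(n-k)$-dimensional components of $\Gamma_x$, taken with their reduced structures.
\begin{itemize}
\item[(i)] If $\mu = k!$, then $X$ is a hypersurface of degree $k$.
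\item[(ii)] If $k \geq 3$ and $N \geq n+2$, then $\mu \leq 2(k-1)!$, with equality only for complete intersections of type $(2,k-1)$.
\item[(iii)] If $\Gamma_x$ is generically reduced and $d=\deg X$, then $\mu \leq \frac{d}{d-k+1}(k-1)!$.
\end{itemize}
\end{corollary}

Part (i) can be viewed as an analogue, in every degree, of Fubini's characterization of quadrics by their asymptotic lines. Fubini's theorem and the osculating lines of hypersurfaces have been studied by moving frames by Landsberg and Robles \cite{LR09,LR10}.

Landsberg's bound comes from equations for $\Gamma_x$ provided by the Taylor expansion of $X$. We mainly argue in the opposite direction. The $\nu$-th fundamental form of the $m$-th Veronese re-embedding of $X$ has multiplicity at least $\nu-m$ at each point of $\Gamma_x$. Thus many lines force a small Hilbert function, and hence equations of low degree for $X$. To turn this into sharp estimates, we use the fact that the loci of osculating lines of a hypersurface are nonsingular away from $\Gamma_x$.

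Section \ref{s.osc} collects the necessary facts on lines and osculating lines. In Section \ref{s.Hilbert}, we bound the Hilbert function and prove Theorem \ref{t.max}. Theorem \ref{t.codim} is proved in Section \ref{s.codim}. Section \ref{s.degree} contains the proofs of Theorem \ref{t.degree} and Corollary \ref{c.family}.

\section{Osculating lines at a general point}\label{s.osc}

From now on, except in the proof of Corollary \ref{c.family}, we assume that only finitely many lines on $X$, possibly none, pass through a general point.

\begin{notation}\label{n.F}
Write $\BP^N = \BP V$ and $c = N-n$. Let $x \in X$ be a general point. Choose affine coordinates $(t,z) \in \C^n \times \C^c$ centered at $x$ in which $X$ is locally given by
$$z = F_2(t) + F_3(t) + \cdots,$$
where $F_j = (F_j^1, \ldots, F_j^c)$ is homogeneous of degree $j$. Put $S = \C[t_1,\ldots,t_n]$ and let $J \subset S$ be the ideal generated by all $F_j^\alpha$. It defines the scheme $\Gamma = \Gamma_x \subset \BP^{n-1}$. We identify a line through $x$ with its direction. Let $O_j \subset \BP^{n-1}$ be the subscheme defined by the components of $F_2, \ldots, F_j$, and let $r_j(v)$ be the rank of the differentials of these components at $v \in \C^n$. In particular, $O_1 = \BP^{n-1}$ and $r_1=0$. For $\ell \in \Gamma$, denote by $\epsilon(\ell)$ the dimension of the Zariski tangent space of $\Gamma$ at $\ell$.
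\end{notation}

Since $x$ is general, each $\ell \in \Gamma$ is a nonsingular point of a reduced $(n-1)$-dimensional family of lines on $X$ whose evaluation map is unramified at $(\ell,x)$. So there is a biholomorphism from a neighborhood of $0 \in \C \times \C^{n-1}$ to a neighborhood of $x \in X$ of the form
\begin{equation}\label{e.Psi}
\Psi(s,\tau) = p(\tau) + s\, v(\tau),
\end{equation}
where $p(0)=x$ and $\tau=0$ corresponds to $\ell$.

Let $\widehat\ell \subset V$ be the plane over $\ell$. Let $\sT_\ell \subset (V/\widehat\ell)\otimes \sO_\ell$ be the subbundle whose fiber at a point of $\ell$ near $x$ is the affine tangent space of $X$ modulo $\widehat\ell$.

\begin{lemma}\label{l.split}
Let $\ell = [v] \in \Gamma$ and $\epsilon = \epsilon(\ell)$.
\begin{itemize}
\item[(i)] $\sT_\ell \cong \sO^{\oplus \epsilon} \oplus \sO(-1)^{\oplus(n-1-\epsilon)}$.
\item[(ii)] If $c=1$, then $r_j(v) = \min(j-1,\, n-1-\epsilon)$ for all $j \geq 1$.
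\item[(iii)] If $\lambda \in (\C^c)^*$ and $v$ lies in the kernel of the quadratic form $\lambda\cdot F_2$, then the hyperplane $\lambda \cdot z=0$ is tangent to $X$ at all points of $\ell$ near $x$.
\end{itemize}
\end{lemma}

\begin{proof}
The derivatives $\partial \Psi/\partial \tau_i$ define a generically surjective homomorphism $\sO(-1)^{\oplus(n-1)} \to \sT_\ell$. As $\sT_\ell$ is a subbundle of a trivial bundle, it is a sum of copies of $\sO$ and $\sO(-1)$. Let $\sN$ be the quotient of $(V/\widehat\ell)\otimes\sO_\ell$ by $\sT_\ell$. Then $V/\widehat\ell \to H^0(\sN)$ is surjective with kernel $H^0(\sT_\ell)$. In a local trivialization of $\sN$ near $x$, the quotient map at the point $sv \in \ell$ is
\begin{equation}\label{e.quot}
{\rm d}z - \sum_{j \geq 2} s^{j-1}\, {\rm d}F_j(v).
\end{equation}
Thus $H^0(\sT_\ell)$ is the common kernel of all ${\rm d}F_j(v)$ modulo $\C v$, which is the Zariski tangent space of $\Gamma$. This proves (i).

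If $c=1$, then $\sN = \sO(n-1-\epsilon)$. By (\ref{e.quot}), the number $1+r_j(v)$ is the rank of the map sending a section of $\sN$ to its $(j-1)$-jet at $x$. This proves (ii).

In general, write $\sN = \bigoplus \sO(b_\alpha)$, so that $\sN^*$ is the sum of the tautological subbundles $\sO(-b_\alpha) \subset H^0(\sO(b_\alpha))^*\otimes \sO$. In (iii), applying $\lambda$ to (\ref{e.quot}) gives a local section of $\sN^*$ whose derivative vanishes at $s=0$. Rational normal curves are immersed, so the value of this section at $s=0$ has no component in the summands with $b_\alpha>0$. Hence $\lambda\cdot{\rm d}z$ lies in the trivial part of $\sN^*$, and annihilates every fiber of $\sT_\ell$.
\end{proof}

\begin{lemma}\label{l.proj}
For $1 \leq c' < c$, let $X' \subset \BP^{n+c'}$ be a general linear projection of $X$. The projection identifies the set of lines through a general point of $X$ with the set of lines on $X'$ through its image, and preserves the numbers $\epsilon(\ell)$. Moreover, in any codimension, $\deg X \geq n$.
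\end{lemma}

\begin{proof}
The map $X \to X'$ is finite and birational. A line through a general point of $X'$ is the birational image of a unique curve on $X$, which must have degree one. This gives the bijection. The $n$-planes in $\BP V$ given by the fibers of $\sT_\ell$ sweep out a variety of dimension at most $n+1$, which a general center of projection avoids. So $\sT_\ell$ is mapped isomorphically to a subbundle, and $\epsilon(\ell)$ is preserved by Lemma \ref{l.split} (i).

For the last assertion, we may now assume that $c=1$. The lines through a point of a hypersurface of degree $d$ in $\BP^{n+1}$ are defined by $d$ equations in $\BP^n$. So there are infinitely many of them if $d<n$.
\end{proof}

The next lemma is an infinitesimal form of the theorem of \cite{La} that osculating lines in excess dimension lie on the variety. We need it at every point outside $\Gamma$, so we give a proof.

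\begin{lemma}\label{l.rank}
If $[v] \in O_{m-1} \setminus O_m$ for some $m \geq 2$, then
$$0 = r_1(v) < r_2(v) < \cdots < r_m(v).$$
\end{lemma}

\begin{proof}
Let $\varphi = (\varphi^1,\ldots,\varphi^c)$ be local equations of $X$ with independent differentials. Consider pairs $(p,v)$, with $p$ a nonsingular point of $X$ and $v \in \C^N$, such that $\varphi(p+sv)$ has order exactly $m$ in $s$. Only finitely many values of $m$ occur, because $X$ is algebraic. Write
$${\rm d}\varphi(p+sv) = \sum_{j\geq 0} H_j s^j,$$
and let $K_j \subset (\C^N)^*$ be the span of the components of $H_0,\ldots,H_j$. For $j \leq m-1$, this space does not depend on the choice of $\varphi$, and at $p=x$ it has dimension $c+r_{j+1}(v)$. The space $K_{m-2}$ annihilates $v$, while $K_{m-1}$ does not.

Suppose that the lemma fails. Then for some $1 \leq r \leq m-2$, there is an irreducible family of such pairs which dominates $X$ and satisfies $K_r = K_{r-1}$. Choose $r$ maximal for a general member of this family. By generic smoothness, at such a member every $\dot p \in T_pX$ lifts to a tangent vector $(\dot p, \dot v)$ of the family. Differentiating the contact conditions gives
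$$H_j(\dot p) + H_{j-1}(\dot v) = 0 \quad \mbox{for } 1 \leq j \leq m-1.$$
Given $\lambda_r \in (\C^c)^*$, choose $\lambda_0,\ldots,\lambda_{r-1}$ with $\sum_{j=0}^r \lambda_j H_j = 0$. The displayed equations show that $\sum_{j=0}^r \lambda_j H_{j+1}$ annihilates $T_pX$, so it belongs to $K_0$. Thus $K_{r+1} = K_r$. This contradicts the maximality of $r$ if $r<m-2$, and contradicts $K_{m-1} \neq K_{m-2}$ if $r=m-2$.
\end{proof}

\begin{proposition}\label{p.osc}
\begin{itemize}
\item[(i)] An irreducible subvariety $Z \subset \BP^{n-1}$ of positive dimension and codimension $i$ is not contained in $O_{i+2}$.
\item[(ii)] Let $c=1$ and $1 \leq k \leq n$. Then $O_k$ is a complete intersection of dimension $n-k$ and degree $k!$. Its singular points are exactly the points $\ell \in \Gamma$ with $\epsilon(\ell) > n-k$.
\end{itemize}
\end{proposition}

\begin{proof}
If $Z \subset O_{i+2}$, then $r_{i+2} \leq i$ at a general point of $Z$. This point is not in $\Gamma$, so Lemma \ref{l.rank} gives $r_{i+2} \geq i+1$, a contradiction. For (ii), Lemma \ref{l.rank} shows that $O_k$ is nonsingular of dimension $n-k$ outside the finite set $\Gamma$. At points of $\Gamma$, apply Lemma \ref{l.split} (ii).
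\end{proof}

Since $\Gamma \subset O_n$, Lemma \ref{l.proj} and Proposition \ref{p.osc} (ii) recover Landsberg's bound $\mu(X) \leq n!$.

\section{Fundamental forms and the Hilbert function}\label{s.Hilbert}

Let $R_m$ be the space of restrictions to $X$ of polynomials of degree at most $m$ in $(t,z)$. Its dimension $h_X(m)$ is the Hilbert function of $X$. We regard elements of $R_m$ as power series in $t$. The initial forms of degree $\nu$ of elements of $R_m$, together with $0$, form a subspace $\mathbb F_{m,\nu} \subset S_\nu$. This is the $\nu$-th fundamental form at $x$ of the $m$-th Veronese re-embedding of $X$. As $X$ is irreducible,
\begin{equation}\label{e.h}
h_X(m) = \sum_{\nu \geq 0} \dim \mathbb F_{m,\nu}.
\end{equation}

The following can be deduced from Cartan's prolongation property of fundamental forms (see \cite{GH}). A direct proof is shorter.

\begin{lemma}\label{l.mult}
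Every element of $\mathbb F_{m,\nu}$ has multiplicity at least $\nu-m$ at every point of $\Gamma$.
\end{lemma}

\begin{proof}
Let $g \in R_m$ have order $\nu$ at $x$, and use the coordinates (\ref{e.Psi}) attached to $\ell \in \Gamma$. The function $g \circ \Psi$ is a polynomial of degree at most $m$ in $s$. So each monomial of its initial form has degree at least $\nu-m$ in $\tau$.
\end{proof}

\begin{proposition}\label{p.Hilbert}
Suppose that the set $\Gamma$, with its reduced structure, is the complete intersection of forms $G_1, \ldots, G_{n-1}$ of degrees $e_1,\ldots,e_{n-1} \geq 2$. Then, coefficient by coefficient,
$$\sum_{m \geq 0} h_X(m)\, T^m \ \leq \ \frac{1}{(1-T)^{n+1}} \prod_{i=1}^{n-1} \frac{1-T^{e_i}}{1-T^{e_i-1}}.$$
Equality holds if all $G_i$ belong to $J$.
\end{proposition}

\begin{proof}
Let $I = (G_1,\ldots,G_{n-1})$ and let $\mathcal B$ be a set of forms whose classes are a basis of $S/I$. Since the $G_i$ are a regular sequence, the products $P\,G^u$, with $P \in \mathcal B$ and $u \in \mathbb N^{n-1}$, are a basis of $S$. Those with $|u| \geq j$ are a basis of $I^j$. The ideal $I^j$ is unmixed and $I$ is radical, so $I^j$ consists exactly of the forms with multiplicity at least $j$ at each point of $\Gamma$.

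By (\ref{e.h}) and Lemma \ref{l.mult}, the number $h_X(m)$ is at most the number of pairs $(P,u)$ with $|u| \geq \deg (P\,G^u) - m$, that is, with
\begin{equation}\label{e.count}
\deg P + \sum_i (e_i-1)u_i \leq m.
\end{equation}
The Hilbert series of $S/I$ is $(1-T)^{-n}\prod_i(1-T^{e_i})$, which gives the inequality.

The function $z^\alpha - F_2^\alpha - \cdots - F_{j-1}^\alpha$ belongs to $R_{j-1}$, and its Taylor series is $F_j^\alpha$ plus terms of higher order. So if $G_i \in J$, there is $g_i \in R_{e_i-1}$ with initial form $G_i$. The products $P\,g^u$ satisfying (\ref{e.count}) lie in $R_m$ and have linearly independent initial forms. This gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.max}]
Apply Lemma \ref{l.proj} and Proposition \ref{p.osc} (ii) to a general projection of $X$ to $\BP^{n+1}$. We see that the $n!$ points of $\Gamma$ lie on a complete intersection of type $(2,3,\ldots,n)$. This scheme has length $n!$, so it is the reduced set $\Gamma$. Proposition \ref{p.Hilbert}, applied to $X$ itself, yields
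$$\sum_m h_X(m)\,T^m \ \leq \ \frac{1-T^n}{(1-T)^{n+2}}.$$
The coefficient of $T$ shows that $N = n+1$, and the coefficient of $T^n$ shows that $\deg X \leq n$. By Lemma \ref{l.proj}, the degree is $n$.
\end{proof}

\section{Lines on varieties of codimension at least two}\label{s.codim}

In the next two lemmata, we assume that $n \geq 3$ and $c=2$. The hyperplanes $H = (\lambda \cdot z=0)$ tangent to $X$ at $x$ form a pencil, and each has a quadratic form $Q_H = \lambda\cdot F_2$ on $T_xX$.

\begin{definition}\label{d.special}
A tangent hyperplane $H$ at $x$ is {\em special} if the rank of $Q_H$ is smaller than the rank for a general member of the pencil. We allow $Q_H=0$. There are only finitely many special hyperplanes at $x$.
\end{definition}

\begin{lemma}\label{l.special}
\begin{itemize}
\item[(i)] All non-special hyperplanes $H$ at $x$ have the same kernel $\Ker Q_H = K$, and $\dim K \leq 1$.
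\item[(ii)] If $H$ is special, there is an irreducible subvariety $X_H \subsetneq X$, having $x$ as a general point, which contains all lines in $\Gamma \cap \BP(\Ker Q_H)$.
\end{itemize}
\end{lemma}

\begin{proof}
By the reflexivity theorem (see \cite{FP}), a general tangent hyperplane $H$ is tangent to $X$ along a linear subspace with tangent space $\Ker Q_H$. So $\BP(\Ker Q_H)$ is contained in the finite set $\Gamma$. It is therefore empty, or a point independent of the general $H$. This proves (i). Note that $K$ is contained in the kernel of every member of the pencil.

As $x$ is general, a special hyperplane $H$ extends to a holomorphic branch $x' \mapsto H(x')$ of the algebraic correspondence which assigns to a point its special hyperplanes. This map has constant rank near $x$. It is not constant, since $X$ lies in no hyperplane. Let $X_H$ be the Zariski closure of the germ at $x$ of its fiber. These fibers form an algebraic family covering $X$, so we may regard $x$ as a general point of $X_H$.

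Let $\ell = [v] \in \Gamma$ with $v \in \Ker Q_H$. By Lemma \ref{l.split} (iii), the hyperplane $H$ is tangent to $X$ at all $x' \in \ell$ near $x$. It suffices to show that $H$ is special at these points, for then $H(x')=H$ by continuity, and $\ell \subset X_H$.

Suppose that $v \notin K$. At $x'$, the direction of $\ell$ lies in the kernel of the quadratic form of $H$, but not in the common kernel of the pencil. So $H$ is special at $x'$.

Suppose that $v \in K$. Then the Gauss map $\gamma$ of $X$ has constant rank $n-1$ near $x$, and is constant along $\ell$ by Lemma \ref{l.split} (iii). The image of ${\rm d}\gamma_{x'}$ is thus independent of $x' \in \ell$. For each hyperplane in the pencil, the rank of its quadratic form at $x'$ is the rank of the contraction of this image with the equation of the hyperplane. So all these ranks are constant along $\ell$, and $H$ remains special.
\end{proof}

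The following improves Proposition \ref{p.osc} (i) by one degree.

\begin{lemma}\label{l.cut}
Let $Z \subset \BP^{n-1}$ be an irreducible subvariety of codimension $i$, where $1 \leq i \leq n-2$.
\begin{itemize}
\item[(i)] If $Z \subset O_{i+1}$, then $Z \subset \BP(\Ker Q_H)$ for a special hyperplane $H$.
\item[(ii)] Some form of degree $i+1$ vanishes on the set $\Gamma \cap Z$, but not on $Z$.
\item[(iii)] $\#(\Gamma \cap Z) \leq \deg Z \cdot (n-1)!/i!$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $Z \subset O_{i+1}$, and let $[v] \in Z$ be general. By Lemma \ref{l.rank},
$$0 < r_2(v) < \cdots < r_{i+1}(v) \leq i.$$
Thus $r_2(v)=1$, which means that $v \in \Ker Q_H$ for some $H$. Since $\dim Z>0$, we have $v \notin K$, so $H$ is special. There are only finitely many special hyperplanes, and (i) follows.

Assertion (ii) is clear if $Z \not\subset O_{i+1}$. Otherwise, take $H$ as in (i). By Lemma \ref{l.special} (ii), all lines of $\Gamma\cap Z$ lie on $X_H$. If $Z \not\subset \BP T_xX_H$, we can use a power of a linear form. If $Z \subset \BP T_x X_H$, then $Z$ has codimension at most $i-1$ in this subspace. Proposition \ref{p.osc} (i), applied to $X_H$ in its linear span, gives a form of degree at most $i+1$ which vanishes on the lines of $X_H$ through $x$, but not on $Z$. Multiplying by a general form proves (ii).

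The inequality in (iii) is trivial in codimension $n-1$. The general case follows by descending induction on $i$, using (ii) and B\'ezout's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.codim}]
First assume that $c=2$. Let $G_1$ be a general element of $J_2$, which is nonzero by Proposition \ref{p.osc} (i). Applying Lemma \ref{l.cut} (iii) to the components of the quadric $(G_1=0)$ gives $\mu(X) \leq 2(n-1)!$.

Suppose that equality holds. For $2 \leq j \leq n-1$, let $G_j$ be a general element of $J_j$, and let $Y_i$ be the scheme $(G_1 = \cdots = G_i=0)$. We claim that $Y_i$ has codimension $i$ for all $i \leq n-1$. Assume this for some $i \leq n-2$, so that $\deg Y_i = 2\cdot i!$. The base locus of $J_{i+1}$ is $O_{i+1}$. So we have to exclude that a component $Z$ of $Y_i$ lies in $O_{i+1}$. Such a component would lie in $\BP(\Ker Q_H)$ for a special $H$, by Lemma \ref{l.cut} (i).

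If $i=1$, then $Q_H$ has rank at most one. Hence all of $\Gamma$ lies in $\BP(\Ker Q_H)$, and so in $\BP T_xX_H$. Thus $\Gamma$ lies in a hyperplane, and Lemma \ref{l.cut} (iii) gives $\mu(X) \leq (n-1)!$, a contradiction.

If $i \geq 2$, then ${\rm d}G_1$ and ${\rm d}G_2$ are linearly dependent along $Z$, so $Y_i$ is not reduced along $Z$. The degrees of the reduced components of $Y_i$ then add up to less than $2\cdot i!$. Lemma \ref{l.cut} (iii) gives $\mu(X) < 2(n-1)!$, again a contradiction.

The claim shows that $Y_{n-1}$ is a complete intersection of type $(2,2,3,\ldots,n-1)$. It has length $2(n-1)!$, so it is the reduced set $\Gamma$. By Proposition \ref{p.Hilbert},
\begin{equation}\label{e.ci}
\sum_m h_X(m)\,T^m = \frac{(1-T^2)(1-T^{n-1})}{(1-T)^{n+3}}.
\end{equation}
Hence $X$ has degree $2(n-1)$. It lies on a quadric, necessarily irreducible, and on a hypersurface of degree $n-1$ not containing this quadric. Comparing degrees, we see that $X$ is their complete intersection.

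Now assume that $c>2$. The inequality follows from Lemma \ref{l.proj} by projecting to $\BP^{n+2}$. If it were an equality, the set $\Gamma$ would be a complete intersection of type $(2,2,3,\ldots,n-1)$, by what we have just proved. By Proposition \ref{p.Hilbert}, the Hilbert series of $X$ would then be bounded by the right hand side of (\ref{e.ci}). This gives $N+1 = h_X(1) \leq n+3$, a contradiction.
\end{proof}

\section{The number of lines and the degree}\label{s.degree}

When $\Gamma$ is only a part of $O_n$, Proposition \ref{p.Hilbert} does not apply. Instead, we restrict the fundamental forms to an osculating locus of positive dimension and estimate volumes of divisors there.

\begin{theorem}\label{t.q}
Let $X \subset \BP^{n+1}$ be a hypersurface of degree $d$. For $1 \leq q \leq n-1$, let $\mu_q$ be the number of lines $\ell \in \Gamma$ with $\epsilon(\ell) \leq q$. If $q=1$, assume that $\mu_1 = \mu(X)$. Then
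$$\mu_q \ \leq \ \frac{d}{d-n+1}\; n^{q-1}\,(n-q)!.$$
\end{theorem}

\begin{proof}
Put $k=n-q$ and $Y = O_k$, and set
$$y = \frac{\mu_q}{n^{q-1}\,k!}.$$
We must show that $y \leq d/(d-n+1)$, so we may assume that $y>1$. Since $\mu_q \leq n!$, we have $y \leq n$, and $y<n$ if $q \geq 2$.

By Proposition \ref{p.osc} (ii), the scheme $Y$ is a complete intersection of dimension $q$ with at most isolated singularities, and it is nonsingular if $q=1$. So it is connected and normal, hence integral. Let $\Gamma'$ be the set of the $\mu_q$ lines with $\epsilon(\ell) \leq q$. They are nonsingular points of $Y$. Let $\widetilde Y \to Y$ be the blow-up of $\Gamma'$, with exceptional divisor $E$, and let $L$ be the pull-back of the hyperplane class. For an integer $m$, define
$$\Phi(m) = \sum_{b \geq 0} h^0\big(\widetilde Y,\ bL - (b-m)_+E\big),$$
where $a_+ = \max(a,0)$.

\medskip
{\em Step 1. We claim that}
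\begin{equation}\label{e.conv}
h_X(m) \ \leq \ \sum_{u_2,\ldots,u_k \geq 0} \Phi\Big(m - \sum_{i=2}^k (i-1)u_i\Big).
\end{equation}
Filter $\mathbb F_{m,\nu}$ by the powers of the ideal $I = (F_2,\ldots,F_k)$. An element $G \in \mathbb F_{m,\nu}\cap I^s$ can be written modulo $I^{s+1}$ as $\sum_{|u|=s} P_u F^u$, with unique $P_u \in S/I$ of degree $b=\nu - \sum_i i\,u_i$. At a point of $\Gamma'$, the dehomogenized forms $F_2,\ldots,F_k$ are part of a system of local coordinates. So Lemma \ref{l.mult} implies that $P_u$, as a section on $Y$, vanishes there to order at least
$$\nu - m - s \ = \ b - \Big(m - \sum_i (i-1)u_i\Big).$$
Summing over $\nu$ and $u$, and using (\ref{e.h}), we get (\ref{e.conv}).

\medskip
{\em Step 2. We bound the volumes of the divisors involved.}
The class $A = nL-E$ is nef. Indeed, $O_n$ is finite, so for any irreducible curve $B \subset Y$ one of $F_{k+1},\ldots,F_n$ does not vanish on $B$. This form vanishes on $\Gamma'$, whence $n \deg B \geq \sum_{\ell \in \Gamma'} {\rm mult}_\ell B$. Also, $A$ is positive on curves in $E$.

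For $D = bL-jE$, we have
$$D\cdot A^{q-1} = n^{q-1}k!\,(b-yj), \qquad A^q = n^{q-1}k!\,(n-y).$$
Thus $D$ has no sections when $b<yj$. In particular, $\Phi(m)=0$ for $m<0$, and for $m \geq 0$ only the terms with $b \leq \frac{y}{y-1}m$ contribute to $\Phi(m)$.

Put $D_\beta = \beta L - (\beta-1)_+E$ for real $\beta \geq 0$. If $\beta \leq \frac{n}{n-1}$, then $D_\beta$ is nef, and
$$\vol(D_\beta) = k!\,\big(\beta^q - y\,n^{q-1}(\beta-1)_+^q\big).$$
For $\frac{n}{n-1} \leq \beta \leq \frac{y}{y-1}$, we use the inequality $\vol(D)\,(A^q)^{q-1} \leq (D\cdot A^{q-1})^q$ for big $D$. It follows from the Khovanskii--Teissier inequality and Fujita approximation (Theorems 1.6.1 and 11.4.4 of \cite{Laz}), and for $q=1$ it is just $\vol(D) = \deg D$. It gives
$$\vol(D_\beta) \ \leq \ n^{q-1}k!\ \frac{(y-(y-1)\beta)^q}{(n-y)^{q-1}},$$
where the denominator is $1$ if $q=1$. Integrating over the two intervals, we find that $M := (q+1)\int_0^\infty \vol(D_\beta)\,{\rm d}\beta$ satisfies
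\begin{equation}\label{e.M}
M \ \leq \ \frac{n^{q-1}k!}{(n-1)^{q+1}}\Big(n^2-y+\frac{(n-y)^2}{y-1}\Big) \ = \ k!\,\Big(\frac{n}{n-1}\Big)^{q-1}\frac{y}{y-1}.
\end{equation}

\medskip
{\em Step 3. We compare leading coefficients.}
For $m>0$,
$$\frac{\Phi(m)}{m^{q+1}} = \int_0^\infty \frac{h^0\big(\lfloor \beta m\rfloor L - (\lfloor \beta m\rfloor -m)_+E\big)}{m^q}\ {\rm d}\beta.$$
The integrands are uniformly bounded and supported in a fixed bounded interval. The number $h^0(bL-jE)$ is nondecreasing in $b$ and nonincreasing in $j$. Together with the continuity of the volume, this shows that the upper limit of the integrand as $m \to \infty$ is at most $\vol(D_\beta)/q!$. By Fatou's lemma,
$$\Phi(m) \leq (M+o(1))\frac{m^{q+1}}{(q+1)!}.$$
In (\ref{e.conv}), we sum over $k-1$ variables of weights $1,\ldots,k-1$. Therefore
$$h_X(m) \leq \Big(\frac{M}{(k-1)!}+o(1)\Big)\frac{m^n}{n!}.$$
By (\ref{e.M}), it follows that
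$$d \ \leq \ (n-q)\Big(\frac{n}{n-1}\Big)^{q-1}\frac{y}{y-1} \ \leq \ (n-1)\,\frac{y}{y-1},$$
where we used $(n-1)(1-\frac1n)^{q-1} \geq n-q$. This is equivalent to $y \leq d/(d-n+1)$.
\end{proof}

The sharpness of Theorem \ref{t.degree} (i) comes from weighted complete intersections.

\begin{proposition}\label{p.example}
Let $n-1 = ew$ with positive integers $e$ and $w$. There is a hypersurface $X \subset \BP^{n+1}$ of degree $d = n-1+e$ for which $\Gamma$ is finite and reduced, and
$$\mu(X) = (w+1)\,(n-1)! = \frac{d}{d-n+1}\,(n-1)!.$$
\end{proposition}

\begin{proof}
On $\BP^{n+1}$, choose general forms $a$, $b$ and $c_i$ $(0 \leq i<e)$ of degrees $1$, $w+1$ and $n-1-iw$, respectively. Let $\xi$ be a new variable of weight $w$, and define $\widetilde X \subset \BP(1^{n+2},w)$ by
$$a\,\xi = b, \qquad \xi^e + c_{e-1}\xi^{e-1}+\cdots+c_0 = 0.$$
This complete intersection is connected, avoids the vertex, and is nonsingular by Bertini's theorem. Its canonical bundle is $\sO(-2)$, and its degree is $(w+1)(n-1)/w = n-1+e$. The projection $\pi: \widetilde X \to \BP^{n+1}$ is finite, and is an embedding over $(a \neq 0)$. Let $X$ be its image. The lines on $X$ through a general point $x$ correspond to the curves of degree one on $\widetilde X$ through $\pi^{-1}(x)$.

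These curves are free (II.3.11 of \cite{Ko}) and have anticanonical degree $2$. So their normal bundles are trivial, and they form a finite reduced scheme. In affine coordinates centered at $x$, such a curve is given by $s \mapsto (sv,\ \xi_0+\xi_1s+\cdots+\xi_ws^w)$, with $[v] \in \BP^n$ and $\xi_0$ fixed. The first equation of $\widetilde X$ expresses each $\xi_j$ as a form of degree $j$ in $v$, and leaves one equation of degree $w+1$. The second gives equations of degrees $1,\ldots,n-1$. By B\'ezout's theorem, $\mu(X) = (w+1)(n-1)!$.

The map $\pi$ fails to be an immersion only where both $a$ and the $\xi$-derivative of the second equation vanish. This set has codimension at least two in $\widetilde X$, so our curves avoid it (II.3.7 of \cite{Ko}). Hence $\sT_\ell \cong \sO(-1)^{\oplus(n-1)}$ for all $\ell \in \Gamma$, and $\Gamma$ is reduced by Lemma \ref{l.split} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.degree}]
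If $X$ is nonsingular, the lines through a general point are free, so $\Gamma$ is nonsingular. For the inequalities, we may assume by Lemma \ref{l.proj} that $X$ is a hypersurface. Then (i) follows from Theorem \ref{t.q} with $q=1$, and from Proposition \ref{p.example}.

For (ii), we may assume that $n$ is large, because $\mu(X) \leq n!$. Let $q = \lceil 2\log_2 n\rceil$. At a point $\ell \in \Gamma$ with $\epsilon(\ell)>q$, the Jacobian matrix of $F_2,\ldots,F_n$ on $\BP^{n-1}$ has corank at least $q+1$. After a linear change, $q+1$ of the local equations of $O_n$ then vanish to order at least two at $\ell$. So $O_n$ has length at least $2^{q+1}$ at $\ell$, and
$$\mu(X) - \mu_q \ \leq \ \frac{n!}{2^{q+1}} \ \leq \ \frac{(n-1)!}{n}.$$
On the other hand,
$$n^{q-1}(n-q)! = (n-1)!\,\prod_{i=1}^{q-1}\Big(1-\frac in\Big)^{-1} = \Big(1+O\Big(\frac{q^2}{n}\Big)\Big)(n-1)!.$$
Since $d/(d-n+1) \geq 1$, Theorem \ref{t.q} gives (ii).
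\end{proof}

\begin{proof}[Proof of Corollary \ref{c.family}]
Let $\Lambda \subset \BP^N$ be a general linear subspace of codimension $n-k$ through the general point $x$. Then $X \cap \Lambda$ is an irreducible variety of dimension $k$ which spans $\Lambda$, has the same degree and codimension as $X$, and has $x$ as a general point. Its scheme of lines through $x$ is the intersection of $\Gamma_x$ with a general $\BP^{k-1} \subset \BP T_xX$. This scheme has exactly $\mu$ points, and is reduced if $\Gamma_x$ is generically reduced. Now apply Theorems \ref{t.max}, \ref{t.codim} and \ref{t.degree} (i) to $X \cap \Lambda$. For the equality case of (ii), recall that a variety with a general linear section which is a complete intersection of positive dimension is itself a complete intersection of the same type.
\end{proof}

\end{document}
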